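\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\triv}{\mathsf{1}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\co}{\mathbf{c}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\qs}{\mathrm{qs}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
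\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Ciubotaru--Trapa theorem]{A short proof of the
Ciubotaru--Trapa theorem on classical real groups and graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru and Trapa constructed exact functors from Harish-Chandra modules
for $GL(n,\R)$, $U(p,q)$, $Sp(2n,\R)$ and $O(p,q)$ to modules for graded
affine Hecke algebras. These functors match spherical principal series, and
they preserve irreducibility and unitarity of spherical representations. We
give an elementary proof of this theorem for the four families at once. A
single identity for root vectors computes the image of the principal series,
and the Hecke algebra relations are then a consequence. Irreducibility comes
from an explicit basis of a space of polynomial covariants.
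\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

In this paper we give a short proof of the main theorem of Ciubotaru and Trapa
\cite{CT}. That theorem carries spherical unitary representations of a
classical real group to spherical unitary modules for a graded affine Hecke
algebra by means of an exact functor. For split groups, it accounts for one of
the two inclusions in Barbasch's comparison \cite{Ba} of the real and $p$-adic
spherical unitary duals.

Let $G_\R$ be $GL(n,\R)$, $U(p,q)$, $Sp(2n,\R)$ or $O(p,q)$, with $p\ge q$.
Write $V$ for its defining representation, $k$ for its real rank, $K_\R$ for a
maximal compact subgroup, and $\frg=\frk\oplus\frp$ for the complexified Cartan
decomposition. The functor, modeled on that of Arakawa and Suzuki \cite{AS}, is
\begin{equation}\label{e:F}
F_\triv(X)=\Hom_{K_\R}(\mu_0,X\otimes V^{\otimes k})
\end{equation}
for a certain character $\mu_0$ of $K_\R$. The proof in \cite{CT} has three
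stages. First, the relations of the Hecke algebra $\HH(G_\R)$ are derived from
infinitesimal braid relations and from Casimir computations for $\frg$ and
$\frk$. Next, the image of the principal series is found by checking that
$\mu_0^*\otimes V^{\otimes k}$ is single-petaled, matching two Weyl group
actions, and applying Oda's generalized Harish-Chandra isomorphism \cite{O1}.
Last, irreducibility is deduced from the structure of principal series with
dominant parameter.

Other treatments cover some of these groups, and allow more general induced
modules. See \cite{CT1} for $GL(n,\R)$, Etingof, Freund and Ma \cite{EFM,Ma}
for $U(p,q)$, and Calvert \cite{Ca} for $Sp(2n,\R)$ and for $O(p,q)$ with $p+q$
odd. In each of them the relations are established first, and the images of
induced modules require a second calculation. Related results appear in
\cite{CW} for $GL(n,\C)$ and in \cite{O2} for general semisimple groups.

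We reverse this order, and so need only one calculation. There are $k$ evident
operators on \eqref{e:F}, obtained by letting $\frp$ act on $X$ and on one copy
of $V$. On a principal series we compute them one root vector at a time, and
every root vector obeys the same formula (Lemma \ref{l:root}). The answer is
visibly a principal series for $\HH(G_\R)$. Now $[\frp,\frp]\subset\frk$, so the
one Hecke relation which is not formal involves only the action of $K_\R$ on
$X$. It therefore passes from the principal series to every module built from
the same $K_\R$ types. For irreducibility, we observe that the symbols of the
monomials in our operators give a basis of the $K_\R$ equivariant polynomial
maps $\frp\to\mu_0^*\otimes V^{\otimes k}$. Hence $F_\triv$ preserves the
property of being generated by a spherical vector. Applying this to a module
and to its dual finishes the proof.

The precise statement follows. The action and part (1) are contained in Theorem
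\ref{t:action}, and parts (2) and (3) in Theorem \ref{t:irr}.

\begin{theorem}[Ciubotaru--Trapa]\label{t:main}
Let $G_\R$, $V$ and $k$ be as above, let $\mu_0$ be the character
\eqref{e:mu}, and let $\HH(G_\R)$ be the algebra of Definition \ref{d:H}. Write
$\HC_\triv(G_\R)$ for the category of Harish-Chandra modules all of whose
composition factors occur in spherical principal series. Then $\HH(G_\R)$ acts
naturally on $F_\triv(X)$ for $X$ in $\HC_\triv(G_\R)$, and $F_\triv$ is an
exact covariant functor from $\HC_\triv(G_\R)$ to finite-dimensional
$\HH(G_\R)$ modules. Moreover:
\begin{enumerate}
\item $F_\triv$ takes the spherical principal series $X^\R_\triv(\nu)$ of $G_\R$
to the principal series $X_\triv(\nu)$ of $\HH(G_\R)$, for every $\nu$.
\item If $X$ is irreducible and spherical, then so is $F_\triv(X)$.
\item If $X$ is irreducible, spherical and Hermitian (resp.~unitary), then
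$F_\triv(X)$ is Hermitian (resp.~unitary).
\end{enumerate}
\end{theorem}

Besides the definition of the Hecke algebra, the proof uses the Iwasawa
decomposition, the two facts in \eqref{e:std}, Frobenius reciprocity for compact
groups, and the Poincar\'e--Birkhoff--Witt theorem. It uses no Casimir
eigenvalues, single-petaled types, intertwining operators or Langlands
quotients, and no result of \cite{CT} or \cite{O1}.

Several ingredients are borrowed, although we prove them again. The character
$\mu_0$, the basis in Lemma \ref{l:V}(1) and the Hermitian form of Section
\ref{s:forms} come from \cite{CT}. The use of invariant forms to obtain
irreducibility goes back to \cite{Su} and \cite{CT}. The operators of Section
\ref{s:ops} are those of \cite{EFM} and \cite{CT}, and they represent Drinfeld's
generators \cite{Dr}. Ma \cite{Ma} already computed them on principal series of
$U(p,q)$ by evaluating at the identity and using the Iwasawa decomposition. The
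injectivity in Lemma \ref{l:cov} is the easy half of the Chevalley restriction
theorem (compare \cite{O1}), and the filtration used after it is standard. What
appears to be new is the uniform identity of Lemma \ref{l:root}, the deduction
of the relations in Section \ref{s:rel}, and the use of the explicit basis of
Lemma \ref{l:cov} to prove irreducibility.

\section{Operators on $X\otimes V^{\otimes k}$}\label{s:2}

This section fixes notation. We realize the four families of groups in common
coordinates in Section \ref{s:groups}, and describe the invariants in
$\mu_0^*\otimes V^{\otimes k}$ in Section \ref{s:V}. The Hecke algebra is
recalled in Section \ref{s:H}, and the operators through which it will act are
defined in Section \ref{s:ops}. We assume $k\ge1$, since for $k=0$ the group is
compact and there is nothing to prove. Dropping the subscript $\R$ from a real
Lie algebra or vector space denotes complexification.

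\subsection{The groups}\label{s:groups}
Let $p\ge q=k$. Give $V=\C^{p+q}$ its usual inner product $(\;,\;)$, and write
$A^*$ for the adjoint of an operator $A$. Label $2k$ of the standard basis
vectors $f_{\pm1},\dots,f_{\pm k}$, and let $V_0$ be the span of the others.
Define an involution $\tau$ by $\tau f_{\pm j}=f_{\mp j}$ and $\tau|_{V_0}=-1$.
Its fixed space $L$ has the basis $f_j+f_{-j}$, $1\le j\le k$. We take
\[
U(p,q)=\{g\in GL(V)\mid g^*\tau g=\tau\}.
\]
The subgroup preserving the real span of the standard basis is $O(p,q)$. When
$p=q=n$, the subgroup preserving the real span of the $f_j$ and
$\sqrt{-1}f_{-j}$ $(1\le j\le n)$ is $Sp(2n,\R)$. For $GL(n,\R)$ we take $k=n$
and $V=L=\C^n$, with standard basis $f_1,\dots,f_n$. In that case every mention
of $\tau$, $V_0$ or $f_{-j}$ below is to be omitted.

In all cases $K_\R$ is the group of unitary elements of $G_\R$, and $\frp_\R$ is
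the space of self-adjoint elements of $\frg_\R$. Thus $\tau$ commutes with
$K_\R$ and anticommutes with $\frp_\R$. Put
\begin{equation}\label{e:mu}
\mu_0(g)=\det(g|_L),\qquad g\in K_\R.
\end{equation}
For $GL(n,\R)$, $U(p,q)$, $Sp(2n,\R)$ and $O(p,q)$ this is respectively $\sgn$,
$\triv\boxtimes\det$, $\det$ and $\triv\boxtimes\sgn$, as in \cite{CT}.

Let $h_j$ act by $\pm1$ on $f_{\pm j}$ and by $0$ on the other basis vectors.
Then $h_1,\dots,h_k$ is a basis of a maximal abelian subspace $\fra_\R$ of
$\frp_\R$. It is orthonormal for the $K_\R$ invariant inner product
\[
\kappa(E,E')=\tr(EE')/\tr(h_1^2)
\]
on $\frp_\R$. Let $e_1,\dots,e_k$ be the dual basis. Let $\Phi^+$ consist of
those of the functionals $e_a\pm e_b$ $(a<b)$, $e_a$, $2e_a$ which are
restricted roots. Set $m_\al=\dim_\R(\frg_\R)_\al$, which is zero if $\al\ne0$
is not a root, and $\rho=\frac12\sum_{\al\in\Phi^+}m_\al\al$. Write
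$G_\R=K_\R A_\R N_\R$ for the resulting Iwasawa decomposition, and $M_\R$ for
the centralizer of $\fra_\R$ in $K_\R$. We shall use the standard facts
\cite[Chapters VI and VII]{Kn}
\begin{equation}\label{e:std}
\frp_\R=\Ad(K_\R)\fra_\R,\qquad
\frp_\R=\fra_\R\oplus\bigoplus_{\al\in\Phi^+}\{Y+Y^*\mid Y\in(\frg_\R)_\al\},
\end{equation}
where the sum is orthogonal.

Let $W$ be the group of permutations of the $h_j$ for $GL(n,\R)$, and the group
of signed permutations otherwise. Write $s_\al$ for the reflection in $\al$.
Every element of $W$ is induced by an element of the normalizer
$N_{K_\R}(\fra_\R)$. Indeed $K_\R$ contains the permutations of the pairs
$(f_j,f_{-j})$. It also contains the maps $f_{\pm j}\mapsto\zeta f_{\mp j}$
fixing the other basis vectors, where $\zeta=\sqrt{-1}$ for $Sp(2n,\R)$ and
$\zeta=1$ for $U(p,q)$ and $O(p,q)$.

\subsection{Invariants in $\mu_0^*\otimes V^{\otimes k}$}\label{s:V}
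Let $\caV$ be the inner product space $V^{\otimes k}$, with the action of $K_\R$
twisted by $\mu_0^{-1}$. For an operator $A$ on $V$, write $(A)_i$ for $A$
acting on the $i$th factor. The group $W$ acts on $\caV$ as follows:
$s_{e_a-e_b}$ acts by \emph{minus} the interchange of the $a$th and $b$th
factors, and $s_{e_a}$ acts by $(\tau)_a$. This action is unitary and commutes
with $K_\R$. It is the only action of $W$ on $\caV$ or its subspaces that we
use. Set
\[
\bfv=f_1\otimes\dots\otimes f_k,\qquad \omega=\sum_{w\in W}w\bfv.
\]

\begin{lemma}\label{l:V}
\begin{enumerate}
\item The vectors $w\bfv$, $w\in W$, form an orthonormal basis of $\caV^{M_\R}$.
\item The vectors $g\bfv$, $g\in N_{K_\R}(\fra_\R)$, span $\caV^{M_\R}$.
\item $\caV^W=\C\omega$, and $K_\R$ fixes $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, the $w\bfv$ run once through the basis tensors having one factor
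from each of the $k$ pairs $\{f_j,f_{-j}\}$. An element of $M_\R$ preserves the
weight spaces $\C f_{\pm j}$ and commutes with $\tau$, so it multiplies $f_j$
and $f_{-j}$ by the same scalar. The product of these $k$ scalars is its image
under $\mu_0$. Hence $M_\R$ fixes each $w\bfv$. Conversely, $M_\R$ contains the
element which negates $f_{\pm j}$ and fixes the other basis vectors. This
element acts diagonally on $\caV$, and by $-1$ on each basis tensor with no
factor from the $j$th pair. This proves (1). The elements of $K_\R$ listed at
the end of Section \ref{s:groups} generate a group which permutes the lines
$\C w\bfv$ transitively, and (2) follows. Finally, $\caV^W$ is the space of
alternating tensors in $L^{\otimes k}$. This is the line
$\mu_0^*\otimes\bigwedge^kL$, on which $K_\R$ acts trivially by \eqref{e:mu}. It
contains $\omega$, which is nonzero by (1).
\end{proof}

\subsection{The algebra $\HH(G_\R)$}\label{s:H}
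Let $\Pi$ consist of $e_1-e_2,\dots,e_{k-1}-e_k$, together with $e_k$ unless
$G_\R=GL(n,\R)$. For $\al\in\Pi$ put $\co(\al)=m_\al+2m_{2\al}$.

\begin{definition}[\cite{Lu}, {\cite[Section 2.6]{CT}}]\label{d:H}
The algebra $\HH=\HH(G_\R)$ is generated by $\C[W]$ and $S(\fra)$, subject to
\begin{equation}\label{e:cross}
s_\al h-(s_\al\cdot h)s_\al=\co(\al)\al(h),\qquad \al\in\Pi,\ h\in\fra.
\end{equation}
Multiplication identifies it with $\C[W]\otimes S(\fra)$ as a vector space. An
$\HH$ module is spherical if it has a nonzero $W$ fixed vector. The principal
series with parameter $\nu\in\fra^*$ is
$X_\triv(\nu)=\HH\otimes_{S(\fra)}\C_\nu$.
\end{definition}

In the notation of \cite{CT}, the algebras for $GL(n,\R)$, $U(p,q)$, $Sp(2n,\R)$
and $O(p,q)$ are $\HH_n$, $\wt\HH_q(\frac{p-q+1}2)$, $\wt\HH_n(1)$ and
$\wt\HH_q(\frac{p-q}2)$. The generator called $\epsilon_i$ there is $h_i/2$ for
$U(p,q)$ and $h_i$ otherwise. The group $O(q,q)$ is included, with $\co(e_k)=0$.

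For $h\in\fra$, define
\[
T(h)=\frac12\sum_{\beta\in\Phi^+}m_\beta\,\beta(h)\,s_\beta\in\C[W],
\qquad \wt h=h-T(h)\in\HH.
\]
Let $\al\in\Pi$. The reflection $s_\al$ preserves multiplicities and permutes
the positive roots not proportional to $\al$. The remaining positive roots
contribute $\frac12\co(\al)\al(h)s_\al$ to $T(h)$. Therefore
\begin{equation}\label{e:T}
s_\al T(h)-T(s_\al\cdot h)s_\al=\co(\al)\al(h).
\end{equation}
Subtracting this from \eqref{e:cross} gives
\begin{equation}\label{e:tilde}
w\,\wt h=\wt{w\cdot h}\;w,\qquad w\in W.
\end{equation}

\subsection{The operators $D(h)$}\label{s:ops}
We rewrite \eqref{e:F} as
\[
F_\triv(X)=(X\otimes\caV)^{K_\R}.
\]
This makes sense for any locally finite representation $X$ of $K_\R$. It is
exact in $X$ because $K_\R$ is compact, and it is finite-dimensional when $X$ is
admissible. The group $W$ acts on it through $\caV$.

Now let $X$ be a Harish-Chandra module, and let $B$ be an orthonormal basis of
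$\frp_\R$. Define operators $D(h)$ and $\pi(h)$ on $X\otimes\caV$, linear in
$h\in\fra$, by
\begin{equation}\label{e:D}
D(h_i)=\sum_{E\in B}E\otimes(E)_i,\qquad \pi(h)=D(h)+T(h).
\end{equation}
They do not depend on $B$. So they commute with $K_\R$ and preserve
$F_\triv(X)$. They are clearly natural in $X$. Permuting the factors of $\caV$
permutes the $D(h_i)$, and $\tau$ anticommutes with each $E$. Thus
\begin{equation}\label{e:Dw}
w\,D(h)=D(w\cdot h)\,w,\qquad w\in W.
\end{equation}

\section{Spherical principal series and the Hecke relations}\label{s:3}

For $\nu\in\fra^*$, the spherical principal series $X^\R_\triv(\nu)$ consists of
the $K_\R$ finite smooth functions $\varphi$ on $G_\R$ such that
\begin{equation}\label{e:ps}
\varphi(gman)=a^{-\nu-\rho}\varphi(g),\qquad man\in M_\R A_\R N_\R,
\end{equation}
with the action coming from left translation. As a representation of $K_\R$ it
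is induced from the trivial representation of $M_\R$. By Frobenius reciprocity,
its $K_\R$ types are exactly the \emph{quasi-spherical} ones, that is, those
with a nonzero $M_\R$ fixed vector. Let $\HC_\qs(G_\R)$ be the category of
Harish-Chandra modules all of whose $K_\R$ types are quasi-spherical. It
contains $\HC_\triv(G_\R)$. This section proves the following result.

\begin{theorem}\label{t:action}
For $X$ in $\HC_\qs(G_\R)$, the action of $W$ and the assignment
$h\mapsto\pi(h)$ make $F_\triv(X)$ an $\HH$ module. Thus $F_\triv$ is an exact
functor from $\HC_\qs(G_\R)$ to finite-dimensional $\HH$ modules. For every
$\nu\in\fra^*$,
\[
F_\triv(X^\R_\triv(\nu))\simeq X_\triv(\nu).
\]
\end{theorem}

\begin{remark}
Under this action $\wt h_i$ acts by $D(h_i)$. Up to the rescaling noted after
Definition \ref{d:H}, this is the operator $\Omega^\frp_{0,i}$ of
\cite[Sections 2.8 and 3.3]{CT}, and $\tau$ is the matrix called $-\xi$ there.
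So the functor is the one studied in \cite{CT}.
\end{remark}

\subsection{An identity for root vectors}\label{s:root}

\begin{lemma}\label{l:root}
Let $\al\in\Phi^+$ and $Y\in(\frg_\R)_\al$. Put $E=Y+Y^*\in\frp_\R$ and
$Z=Y-Y^*\in\frk_\R$. Then in $\caV$ we have, for $1\le i\le k$,
\begin{equation}\label{e:root}
(E)_i\,Z\bfv=-\tfrac12\,\kappa(E,E)\,\al(h_i)\,(1+s_\al)\bfv.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are quadratic in $Y$, so we may assume $Y\neq0$ and rescale it by a
real number. The operator $Y$ raises $\fra$ weights by $\al$ and satisfies
$Y^*=-\tau Y\tau$. After rescaling, it is therefore given by the second column
below, and vanishes on the orthogonal complement of the vectors being mapped.
Here $z\in\C$ has modulus one and $y\in V_0$ is a unit vector.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\al&Y&Z\bfv&s_\al\bfv\\ \hline
e_a-e_b&f_b\mapsto zf_a,\ \ f_{-a}\mapsto-\bar zf_{-b}
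&zf_a\otimes f_a-\bar zf_b\otimes f_b&-f_b\otimes f_a\\
e_a+e_b&f_{-b}\mapsto zf_a,\ \ f_{-a}\mapsto-\bar zf_b
&zf_a\otimes f_{-a}-\bar zf_{-b}\otimes f_b&-f_{-b}\otimes f_{-a}\\
e_a&f_{-a}\mapsto y,\ \ y\mapsto f_a&-y&f_{-a}\\
2e_a&f_{-a}\mapsto\sqrt{-1}f_a&\sqrt{-1}(f_{-a}-f_a)&f_{-a}
\end{array}
\]
We display only the tensor factors in positions $a$ and $b$ (or $a$ alone), the
others being those of $\bfv$. The third column includes the term
$-\tr(Z|_L)\bfv$ due to the twist by $\mu_0^{-1}$. This trace is $0$ in the
first three rows and $\sqrt{-1}$ in the last. Also $\kappa(E,E)$ is $2$ in the
first three rows and $1$ in the last.

If $i$ is not a displayed position, then $Ef_i=0$ and $\al(h_i)=0$, so both
sides of \eqref{e:root} vanish. In the displayed positions, applying $E$ to the
third column gives, row by row,
\begin{align*}
(E)_aZ\bfv=-(E)_bZ\bfv&=f_b\otimes f_a-f_a\otimes f_b,\\
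(E)_aZ\bfv=(E)_bZ\bfv&=f_{-b}\otimes f_{-a}-f_a\otimes f_b,\\
(E)_aZ\bfv&=-f_a-f_{-a}\qquad\text{(last two rows)}.
\end{align*}
Each right-hand side is $-(1+s_\al)\bfv$, as \eqref{e:root} requires.
\end{proof}

\subsection{The image of $X^\R_\triv(\nu)$}\label{s:ps}

\begin{proposition}\label{p:ps}
There is a $W$ equivariant linear isomorphism
$X_\triv(\nu)\to F_\triv(X^\R_\triv(\nu))$ which carries the action of each
$h\in\fra$ to $\pi(h)$.
\end{proposition}

\begin{proof}
An element of $F_\triv(X^\R_\triv(\nu))$ is a smooth function
$\varphi:G_\R\to\caV$ which satisfies \eqref{e:ps} and
$\varphi(ug)=u\varphi(g)$ for $u\in K_\R$. By the Iwasawa decomposition,
$\varphi\mapsto\varphi(1)$ is a $W$ equivariant isomorphism onto $\caV^{M_\R}$.
Let $\varphi$ be the function with $\varphi(1)=\bfv$. By Lemma \ref{l:V}(1), it
freely generates $F_\triv(X^\R_\triv(\nu))$ over $\C[W]$.

An element $A\in\frg_\R$ acts on the factor $X^\R_\triv(\nu)$ by
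$(A\varphi)(g)=\frac d{dt}\varphi(\exp(-tA)g)|_{t=0}$. So for $h\in\fra_\R$,
$Y\in\frn_\R$ and $Z\in\frk_\R$,
\[
(h\varphi)(1)=(\nu+\rho)(h)\bfv,\qquad (Y\varphi)(1)=0,\qquad
(Z\varphi)(1)=-Z\bfv.
\]
In the notation of Lemma \ref{l:root} we have $E=2Y-Z$, and hence
$(E\varphi)(1)=Z\bfv$. By \eqref{e:std}, we may take $B$ to consist of
$h_1,\dots,h_k$ together with $m_\al$ such elements $E$ for each
$\al\in\Phi^+$. Since $(h_j)_i\bfv=\delta_{ij}\bfv$, Lemma \ref{l:root} gives
\begin{align*}
(D(h_i)\varphi)(1)
&=(\nu+\rho)(h_i)\bfv-\frac12\sum_{\al\in\Phi^+}m_\al\,\al(h_i)(1+s_\al)\bfv\\
&=\nu(h_i)\bfv-T(h_i)\bfv.
\end{align*}
Thus $D(h)\varphi=(\nu(h)-T(h))\varphi$ for all $h\in\fra$.

On the other side, $1\otimes1$ freely generates $X_\triv(\nu)$ over $\C[W]$, and
$\wt h(1\otimes1)=(\nu(h)-T(h))(1\otimes1)$. By \eqref{e:tilde} and
\eqref{e:Dw}, the isomorphism $w\otimes1\mapsto w\varphi$ carries $\wt h$ to
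$D(h)$. It therefore carries $h$ to $\pi(h)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:action}}\label{s:rel}
By \eqref{e:T} and \eqref{e:Dw}, the operators $\pi(h)$ satisfy \eqref{e:cross}
for every $X$. In view of Proposition \ref{p:ps}, it remains to show that they
commute on $F_\triv(X)$ when $X$ is in $\HC_\qs(G_\R)$.

Write $s_\beta\cdot h=h-\beta(h)\beta^\vee$. By \eqref{e:Dw},
\[
[D(h),T(h')]=\frac12\sum_{\beta\in\Phi^+}m_\beta\,\beta(h)\beta(h')\,
D(\beta^\vee)s_\beta,
\]
which is symmetric in $h$ and $h'$. The mixed terms in $[\pi(h),\pi(h')]$
therefore cancel, and for $i\ne j$ we get
\begin{equation}\label{e:comm}
[\pi(h_i),\pi(h_j)]=\sum_{E,E'\in B}[E,E']\otimes(E)_i(E')_j
\;+\;1\otimes[T(h_i),T(h_j)].
\end{equation}
Each bracket $[E,E']$ lies in $\frk_\R$. So the right-hand side defines an
operator $C_{ij}$ on $Q\otimes\caV$ for \emph{any} locally finite representation
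$Q$ of $K_\R$, and $C_{ij}$ is natural with respect to $K_\R$ maps.

By Proposition \ref{p:ps}, $C_{ij}$ vanishes on $F_\triv(X^\R_\triv(0))$. Every
quasi-spherical $K_\R$ type $Q$ embeds in $X^\R_\triv(0)$, so $C_{ij}$ vanishes
on $F_\triv(Q)$. As a representation of $K_\R$, the module $X$ is a direct sum
of such types. Hence $C_{ij}$ vanishes on $F_\triv(X)$. \qed

\section{Hermitian forms and irreducibility}\label{s:4}

In this section we prove the remaining parts of Theorem \ref{t:main}. We
transfer invariant pairings in Section \ref{s:forms} and cyclic spherical
vectors in Section \ref{s:cyc}. The two are combined in Theorem \ref{t:irr}.

\subsection{Invariant pairings}\label{s:forms}
A sesquilinear pairing between two Harish-Chandra modules is \emph{invariant} if
it is preserved by $K_\R$ and each element of $\frg_\R$ is skew-adjoint. A
sesquilinear pairing between two $\HH$ modules is \emph{invariant} if it is
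preserved by $W$ and each $\wt h$, $h\in\fra_\R$, is skew-adjoint. The latter is
invariance for the usual involution $w^*=w^{-1}$, $\wt h^*=-\wt h$ of $\HH$, as
in \cite[Section 4.1]{CT}. In both settings, a module is Hermitian
(resp.~unitary) if it has a nondegenerate (resp.~positive definite) invariant
Hermitian form.

\begin{lemma}\label{l:form}
Suppose $X$ and $X'$ in $\HC_\qs(G_\R)$ have a nondegenerate invariant pairing
$\langle\;,\;\rangle$. Then
\[
\langle x\otimes v,\,x'\otimes v'\rangle=\langle x,x'\rangle\,(v,v')
\]
restricts to a nondegenerate invariant pairing between $F_\triv(X)$ and
$F_\triv(X')$. If $X=X'$ and the given pairing is Hermitian (resp.~positive
definite), then so is the new one.
\end{lemma}

\begin{proof}
The pairing of $X\otimes\caV$ with $X'\otimes\caV$ is nondegenerate and $K_\R$
invariant. The pairing of a $K_\R$ fixed vector with another vector is unchanged
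when the latter is averaged over $K_\R$. So the restriction to fixed vectors is
nondegenerate. It is preserved by $W$, which is unitary on $\caV$. Each
$E\in\frp_\R$ is skew-adjoint for the given pairing and self-adjoint on $V$, so
each $D(h_i)$ is skew-adjoint. The last assertion holds because the form on
$\caV$ is Hermitian and positive definite.
\end{proof}

\subsection{Cyclic spherical vectors}\label{s:cyc}
Use $\kappa$ to identify $S(\frp)$ with the complex polynomials on $\frp_\R$.
Then $F_\triv(S(\frp))$ is the space of $K_\R$ equivariant polynomial maps
$P:\frp_\R\to\caV$. Formula \eqref{e:D} defines operators $D(h_i)$ on this
space, with $\frp$ acting on $S(\frp)$ by multiplication. Explicitly,
$(D(h_i)P)(E)=(E)_iP(E)$. The constant map $\omega$ is equivariant by Lemma
\ref{l:V}(3). For $\bfn=(n_1,\dots,n_k)\in\mathbb{Z}_{\ge0}^k$, put
$D^\bfn=D(h_1)^{n_1}\cdots D(h_k)^{n_k}$ and $P_\bfn=D^\bfn\omega$. Thus
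\[
P_\bfn(E)=(E^{n_1}\otimes\dots\otimes E^{n_k})\,\omega,\qquad E\in\frp_\R.
\]

\begin{lemma}\label{l:cov}
The maps $P_\bfn$ form a basis of $F_\triv(S(\frp))$.
\end{lemma}

\begin{proof}
To an equivariant map $P$, attach the polynomial $r(P)(h)=(P(h),\bfv)$ on
$\fra_\R$. Suppose $r(P)=0$. By equivariance, each $P(h)$ lies in $\caV^{M_\R}$
and is orthogonal to $g\bfv$ for all $g\in N_{K_\R}(\fra_\R)$. By Lemma
\ref{l:V}(2), $P$ vanishes on $\fra_\R$, and hence on
$\Ad(K_\R)\fra_\R=\frp_\R$. So $r$ is injective. Since $h\in\fra_\R$ is
self-adjoint, $hf_i=e_i(h)f_i$ and $(\omega,\bfv)=1$, we have
$r(P_\bfn)=e_1^{n_1}\cdots e_k^{n_k}$. These monomials form a basis of the
polynomials on $\fra_\R$.
\end{proof}

\begin{proposition}\label{p:cyc}
Let $X$ be a Harish-Chandra module generated by a $K_\R$ fixed vector $x$. Then
$X$ is in $\HC_\qs(G_\R)$, and $x\otimes\omega$ generates the $\HH$ module
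$F_\triv(X)$.
\end{proposition}

\begin{proof}
Let $U_d(\frg)$ be the standard filtration of $U(\frg)$, and put
$X_d=U_d(\frg)x$ and $X_{-1}=0$. These spaces are $K_\R$ stable and exhaust $X$.
Since $\frk x=0$, the Poincar\'e--Birkhoff--Witt theorem gives $K_\R$
equivariant surjections
\[
S^d(\frp)\longrightarrow X_d/X_{d-1},\qquad
E_1\cdots E_d\longmapsto E_1\cdots E_d\,x.
\]
Thus each $K_\R$ type of $X$ is realized on a space of polynomials on $\frp_\R$.
By \eqref{e:std}, evaluation at some point of $\fra_\R$ is nonzero on this
space. That evaluation is $M_\R$ invariant and $M_\R$ is compact, so the type is
quasi-spherical.

By exactness, we also obtain surjections
$F_\triv(S^d(\frp))\to F_\triv(X_d)/F_\triv(X_{d-1})$. For $n_1+\dots+n_k=d$,
they send $P_\bfn$ to the class of $D^\bfn(x\otimes\omega)$. By Lemma
\ref{l:cov} and induction on $d$, the vectors $D^\bfn(x\otimes\omega)$ span
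$F_\triv(X)$. They lie in $\HH(x\otimes\omega)$, because $\wt h_i$ acts by
$D(h_i)$.
\end{proof}

\subsection{Images of irreducible spherical modules}

\begin{theorem}\label{t:irr}
Let $X$ be an irreducible Harish-Chandra module with $X^{K_\R}\ne0$. Then
$F_\triv(X)$ is an irreducible spherical $\HH$ module. If $X$ is Hermitian
(resp.~unitary), then so is $F_\triv(X)$.
\end{theorem}

\begin{proof}
Any nonzero vector of $X^{K_\R}$ generates $X$, so Proposition \ref{p:cyc}
applies. By Lemma \ref{l:V}(3),
\[
F_\triv(X)^W=X^{K_\R}\otimes\omega.
\]
Hence $F_\triv(X)$ is spherical, and each of its nonzero $W$ fixed vectors
generates it. A proper submodule $J$ therefore has $J^W=0$.

Let $X'$ be the Hermitian dual of $X$, the space of $K_\R$ finite
conjugate-linear functionals on $X$. It is again irreducible and spherical.
Choose a nonzero $K_\R$ fixed vector $x'\in X'$, and pair $F_\triv(X)$ with
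$F_\triv(X')$ by Lemma \ref{l:form}. Since $J^W=0$, averaging over $W$ shows
that $x'\otimes\omega$ is orthogonal to $J$. The orthogonal of $J$ is a
submodule of $F_\triv(X')$, because $W$ and the $\wt h_i$ generate $\HH$. By
Proposition \ref{p:cyc}, it is all of $F_\triv(X')$. The pairing is
nondegenerate, so $J=0$. This proves irreducibility. The last assertion is Lemma
\ref{l:form} applied to an invariant form on $X$.
\end{proof}

Theorems \ref{t:action} and \ref{t:irr} together prove Theorem \ref{t:main}.
They also identify the irreducible modules which correspond. Write
$\ol X^\R_\triv(\nu)$ and $\ol X_\triv(\nu)$ for the unique spherical
composition factors of the two principal series.

\begin{corollary}
For every $\nu\in\fra^*$, we have
$F_\triv(\ol X^\R_\triv(\nu))\simeq\ol X_\triv(\nu)$.
\end{corollary}

\begin{proof}
The left-hand side is a subquotient of $X_\triv(\nu)$ by Theorem
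\ref{t:action}. It is irreducible and spherical by Theorem \ref{t:irr}.
\end{proof}

\end{document}
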